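\documentclass{amsart}
\usepackage{amscd,amssymb}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bm}{\mathbf m}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\ch}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\cpone}{\mathbb P^1}
\newcommand{\Xb}{\overline X}
\newcommand{\ceb}{\overline{\mathcal E}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\stt}{\widetilde{\mathrm{st}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\evt}{\widetilde{\mathrm{ev}}}
\newcommand{\pt}{\tilde p}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

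\begin{document}
\addtocounter{section}{-1}

\title[Spin Maps and Tensor Products]
{Spin Maps, Purity, and Tensor Products of Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 14N35. Secondary: 14H10, 14C17}

\begin{abstract}
We give a short proof of the theorem of Jarvis, Kimura, and Vaintrob that
stable $r$-spin maps to a smooth projective variety $V$ realize the tensor
product of the Gromov-Witten theory of $V$ and the $r$-spin cohomological
field theory. The stabilization of a spin structure is constructed in
codimension one, where this amounts to extending a line bundle, and purity
does the rest. The product formula then follows from the constancy of
degree in a flat family. The proof makes no computation at a node. It works
in cohomology and in the Chow ring, with arbitrary classes in place of the
two virtual classes.
\end{abstract}

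\maketitle

\section{Introduction}

In this paper, we simplify the proof of the tensor product theorem for spin
Gromov-Witten classes. Two cohomological field theories (CohFTs), in the
sense of Kontsevich and Manin~\cite{KM}, enter its statement. The first
comes from the stack $\M_{g,n}(V)$ of stable maps to a smooth projective
variety $V$ and its virtual fundamental class~\cite{B1}. The second comes
from Jarvis's stack $\M^{1/r}_{g,n}$ of stable curves with an $r$-th root
of the twisted canonical sheaf~\cite{J} and its spin virtual
class~\cite{JKV1}.

Jarvis, Kimura, and Vaintrob~\cite{JKV} (see also~\cite{JKV2}) combined the
two moduli problems in the stack $\M^{1/r}_{g,n}(V)$ of stable $r$-spin
maps. Their main result \cite[Theorems 4.8 and 5.8]{JKV} says that the
classes defined by this stack form the tensor product of the two CohFTs.
Since the source of a stable map can be an unstable curve, there are two
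things to prove. One must first show that a spin structure survives
stabilization of the curve, in families. This gives a morphism
\[
\phi:\M^{1/r}_{g,n}(V)\longrightarrow
\M^{1/r}_{g,n}\times_{\M_{g,n}}\M_{g,n}(V),
\]
which in general is not an isomorphism. One must then show that $\phi$
respects virtual classes. In~\cite{JKV} the first step is a case-by-case
computation with local presentations of torsion-free sheaves and their
power maps. The second is a computation with pushforwards of operational
Chow classes.

General tools are now available for problems of both kinds. Spin structures
can be described as line bundles on twisted curves~\cite{AJ,CZ}, and
twisted curves have their own theory of contractions~\cite{AV,OW}. Virtual
classes can be compared by Costello's pushforward formula~\cite{Co}, as
corrected by Herr and Wise~\cite{HW}. We need neither theory.
\medskip

Our proof takes from the theory of spin curves only the fact that
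$\M^{1/r}_{g,n}$ is smooth, and finite and flat over $\M_{g,n}$. For the
first step, we observe that an unstable curve with singular stabilization
has at least two nodes. By purity such curves may be ignored. For every
other curve, either there is nothing to contract or the stabilization is
smooth, and in the latter case we only have to extend a line bundle across
codimension two. For the second step, we show that $\phi$ has degree one
over \emph{every} stable map, if multiplicities are counted. This statement
does not involve the map to $V$. We may therefore smooth the curve, whether
or not the map deforms, and for smooth curves the statement is obvious.

Several ingredients are borrowed. Adding marked points to reduce prestable
curves to stable ones, and deducing a product formula from a birational
morphism of stacks of curves, are ideas of Behrend~\cite{B1,B2}.
Lemma~\ref{lm:purity} is a form of the purity lemma of Abramovich and
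Vistoli \cite[Lemma 2.4.1]{AV}. Lemma~\ref{lm:degree} is an instance of the
classical principle of conservation of number, and it plays the part of
Costello's formula. Our contribution is to reduce the theorem to these two
elementary facts. From~\cite{JKV} we use only definitions.
\medskip

The first section collects the results that we quote. In the second, we
show that spin maps form a Deligne-Mumford stack and construct the
stabilization morphism. The third contains the product formula, and the
fourth deduces the tensor product theorem. The last section is not needed
for the proof. There we check that our stabilization is given by the same
formula as that of~\cite{JKV}, and we work out an example.

\section{Preliminaries}

We work over $\nc$. Fix integers $r\ge2$ and $g,n\ge0$, and an $n$-tuple
$\bm=(m_1,\dots,m_n)$ of integers with $0\le m_i\le r-1$. When $2g-2+n>0$,
we write $M=\M_{g,n}$.

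\subsection{Prestable curves}\label{sec:curves}

Let $\fM$ be the stack of $n$-pointed prestable curves of genus $g$. The
following facts are standard (see~\cite{Kn,B1}).

The stack $\fM$ is algebraic and smooth, and the curves with at least $j$
nodes have codimension $j$ in it. A prestable curve over an algebraically
closed field $K$ is the closed fiber of a family over $K[[t]]$ with smooth
generic fiber. The morphisms $\M_{g,n+k}\to\fM$ that omit the last $k$
points, without contracting anything, are smooth and representable, and
together they cover $\fM$.

If $2g-2+n>0$, a family $X/T$ of prestable curves has a stabilization
$\rho:X\to\Xb$. It commutes with base change and defines $\st:\fM\to M$. On
a geometric fiber, $\rho$ successively contracts smooth rational components
with at most two special points, and each contraction lowers the number of
nodes by one. Away from the images of the contracted components, $\rho$ is
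an isomorphism.

\subsection{Spin curves}

An \emph{$r$-spin structure of type $\bm$} on $X/T$, or simply a \emph{spin
structure}, is a coherent net of $r$-th roots of $\omega_{X/T}$ of type
$\bm$ \cite[Definition 2.3.4]{J}. Such a net $\ce$ consists of $T$-flat
sheaves $\ce_d$ for $d\mid r$, torsion-free of rank one on the fibers, with
$\ce_1=\omega_{X/T}$, and of compatible homomorphisms
$c_{d,d'}:\ce_d^{\otimes d/d'}\to\ce_{d'}$ for $d'\mid d$. They are
required to have a certain normal form at the nodes, which we shall not
need. We use two immediate consequences of the definition.

\begin{itemize}
\item[(S1)] Spin structures on the pullbacks of $X/T$ form a stack $R(X/T)$
over $T$. It does not change if we add a marked point of type $m_i=0$.
\item[(S2)] On the smooth locus of $X/T$, a net amounts to a line bundle
$\ce_r$ with an isomorphism
$\ce_r^{\otimes r}\cong\omega_{X/T}(-\sum m_ip_i)$. In particular, this
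describes all spin structures on a smooth family.
\end{itemize}

\begin{thm}[{Jarvis \cite[\S2.4]{J}}]\label{thm:jarvis}
Let $2g-2+n>0$. The stack $S=\M^{1/r,\bm}_{g,n}$ of stable curves with a
spin structure is a smooth Deligne-Mumford stack in which the smooth curves
are dense. The forgetful morphism $p:S\to M$ is proper and quasi-finite.
\end{thm}

Being a quasi-finite morphism between smooth stacks of the same dimension,
$p$ is also flat.

\subsection{Finite morphisms and cycles}\label{sec:finite}

We call a morphism \emph{DM-finite} if it is proper, quasi-finite, and of
Deligne-Mumford type. Let $Y$ be DM-finite over a noetherian scheme $T$. If
$T$ is strictly henselian, then the coarse space of $Y$, which is finite
over $T$, is a disjoint union of strictly henselian local schemes. Hence
each connected component of $Y$ has exactly one point in the closed fiber.
By \cite[Lemma 2.2.3]{AV}, it has the form $[W/G]$, with $W$ a scheme
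finite over $T$ and $G$ a finite group. For general $T$, it follows that
$Y$ is a disjoint union of such quotients \'etale locally on $T$.

Over a field $K$, the fundamental cycle of $[W/G]$ has degree
$\dim_K\co(W)/|G|$. Thus the degree of the fibers of a flat DM-finite
morphism is locally constant.

Chow groups have rational coefficients and cohomology has complex
coefficients. We use the following basic facts about Deligne-Mumford stacks
(see \cite{V} and \cite[\S2]{AGV}). Proper pushforward of cycles commutes
with flat pullback in a cartesian square, and it satisfies the projection
formula. Smooth proper stacks satisfy Poincar\'e duality, which identifies
flat pullback between them with the usual pullback.

\section{Spin Maps and Their Stabilization}

\subsection{The stack of stable spin maps}

Let $\fS$ be the stack of curves in $\fM$ equipped with a spin structure,
so that $R(X/T)=T\times_{\fM}\fS$.

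\begin{prop}\label{prop:prestable}
The stack $\fS$ is algebraic and smooth, and $\fS\to\fM$ is flat and
DM-finite. Hence $R(X/T)\to T$ is flat and DM-finite for every family of
prestable curves $X/T$.
\end{prop}

\begin{proof}
These assertions can be checked on a smooth cover of $\fM$. By (S1),
\[
\M_{g,n+k}\times_{\fM}\fS=\M^{1/r,(\bm,0,\dots,0)}_{g,n+k},
\]
so they follow from Theorem~\ref{thm:jarvis}.
\end{proof}

\begin{df}[\cite{JKV}]
Let $V$ be a variety, let $\beta\in H_2(V,\nz)$, and write
$M_V=\M_{g,n}(V,\beta)$. A \emph{stable spin map} is a stable map with a
spin structure on its source. These objects form the stack
\[
S_V=\M^{1/r,\bm}_{g,n}(V,\beta)=M_V\times_{\fM}\fS .
\]
\end{df}

By Proposition~\ref{prop:prestable}, the projection $\pt:S_V\to M_V$ is
flat and DM-finite. In particular, $S_V$ is a Deligne-Mumford stack
whenever $M_V$ is one, and it is proper if $V$ is projective.

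\subsection{The stabilization morphism}

From now on we assume that $2g-2+n>0$.

\begin{thm}\label{thm:stab}
There is a morphism $\stt:\fS\to S$ that lies over $\st:\fM\to M$ and is
the identity on smooth spin curves. It is unique up to unique isomorphism.
\end{thm}

In other words, for every family $X/T$ there is a $T$-morphism
\begin{equation}\label{eq:phi}
\phi:R(X/T)\longrightarrow R(\Xb/T),
\end{equation}
which commutes with base change and is the identity when $X/T$ is smooth.
It is proper, because its source and target are proper over $T$.

\subsection{Proof of Theorem~\ref{thm:stab}}

We start with the purity lemma and include its short proof.

\begin{lm}\label{lm:purity}
Let $Y\to B$ be DM-finite, where $B$ is a smooth scheme, and let
$U\subset B$ be open and dense.
\begin{enumerate}
\item An isomorphism over $U$ between two sections of $Y\to B$ extends
uniquely to $B$.
\item If $B\setminus U$ has codimension at least two, every section over
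$U$ extends to $B$.
\end{enumerate}
\end{lm}

\begin{proof}
A section of a finite morphism over a dense open subset of a normal scheme
extends uniquely, because its closure is finite and birational over that
scheme. Applied to the scheme of isomorphisms, this proves (1).

By (1), assertion (2) is \'etale local on $B$. So we may assume that $B$ is
connected and that $Y=[W/G]$, with $W$ finite over $B$. A section over $U$
is a $G$-torsor $F_U\to U$ with an equivariant $B$-morphism $F_U\to W$. By
Zariski-Nagata purity \cite[X, \S3]{SGA1}, the schemes $U$ and $B$ have the
same finite \'etale covers, so $F_U$ extends to a $G$-torsor $F\to B$.
Since $F$ is normal, the morphism to $W$ extends uniquely, and therefore
equivariantly, to $F$.
\end{proof}

\begin{lm}\label{lm:extend}
Let $X/B$ be a family of prestable curves over a smooth scheme. Assume that
the fibers with at least $j$ nodes occur in codimension at least $j$, for
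$j=1,2$, and let $B^\circ\subset B$ be the locus of smooth fibers. For
every spin structure $\ce$ on $X$, the restriction of $\ce$ over $B^\circ$
extends to a spin structure $\ceb$ on $\Xb$. The extension is unique up to
unique isomorphism.
\end{lm}

\begin{proof}
We have to extend a section of $R(\Xb/B)\to B$ from $B^\circ$ to $B$.
Uniqueness is Lemma~\ref{lm:purity}(1). Consider the open sets
\[
B_1=\{b: X_b\text{ is stable}\},\qquad
B_2=\{b:\Xb_b\text{ is smooth}\}.
\]
Their intersection is $B^\circ$. If $b$ lies in neither, then $\Xb_b$ has a
node and $X_b$ has more nodes than $\Xb_b$. Thus the complement of
$B_1\cup B_2$ has codimension at least two. By Lemma~\ref{lm:purity}(2), it
suffices to extend the section over $B_1$ and over $B_2$.

Over $B_1$ we have $\Xb=X$, and we take $\ceb=\ce$.

Over $B_2$ the total space $\Xb$ is smooth. The morphism $\rho$ is an
isomorphism outside a closed subset $Z\subset\Xb$ which is finite over
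$B_2\setminus B^\circ$, and which therefore has codimension at least two in
$\Xb$. By (S2), $\ce$ gives a line bundle $L$ on $\Xb\setminus Z$ and an
isomorphism $L^{\otimes r}\cong\omega_{\Xb/B}(-\sum m_ip_i)$. On a smooth
scheme, line bundles and their isomorphisms extend across codimension two.
By (S2) again, the extension is a spin structure.
\end{proof}

Now let $B\to\fS$ be a smooth morphism from a scheme. By
Proposition~\ref{prop:prestable}, $B$ is smooth and is flat over $\fM$. So
Lemma~\ref{lm:extend} applies to the family over $B$ and gives a morphism
$B\to S$. By the uniqueness in that lemma, these morphisms descend to
$\fS$, and the resulting morphism is unique. This proves
Theorem~\ref{thm:stab}.\qed

\section{The Product Formula}

\subsection{Conservation of number}

The morphism~\eqref{eq:phi} preserves fundamental cycles, even when no
fiber of $X/T$ is stable.

\begin{lm}\label{lm:degree}
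Let $X/T$ be a family of prestable curves over an integral Deligne-Mumford
stack of finite type. Then we have an equality of cycles
\[
\phi_*[R(X/T)]=[R(\Xb/T)].
\]
\end{lm}

\begin{proof}
Both stacks are flat and DM-finite over $T$. Hence both sides are
combinations of irreducible components of $R(\Xb/T)$, and all of these
dominate $T$. The coefficients can be compared over a geometric generic
point of $T$. So it is enough to prove the equality for a single curve over
an algebraically closed field $K$.

Make this curve the closed fiber of a family $X/D$ with smooth generic
fiber, where $D=\spec K[[t]]$. Let $Y$ be a connected component of
$R(\Xb/D)$, and put $Y'=\phi^{-1}(Y)$. Both $Y$ and $Y'$ are flat and
DM-finite over $D$, and $\phi$ identifies their generic fibers. Therefore
their closed fibers $Y_0$ and $Y'_0$ have the same degree. But $Y_0$ has
only one point (\S\ref{sec:finite}), so a cycle on it is determined by its
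degree. Hence $\phi_*[Y'_0]=[Y_0]$. Now sum over the components $Y$.
\end{proof}

\subsection{Pushing forward to the moduli of stable curves}

Let $V$ be smooth and projective. Write $\ev:M_V\to V^n$ for evaluation at
the marked points, and put $\evt=\ev\circ\pt$. We keep the names $\st$ and
$\stt$ for the induced morphisms $M_V\to M$ and $S_V\to S$, and we put
\[
Q=\st\circ\pt=p\circ\stt:S_V\longrightarrow M.
\]

\begin{thm}\label{thm:product}
For all $\alpha\in A_*(M_V)$, $c\in H^\bullet(S)$, and
$\gamma\in H^\bullet(V^n)$, we have
\begin{equation}\label{eq:product}
Q_*\bigl((\stt^*c\cup\evt^*\gamma)\cap\pt^*\alpha\bigr)
=p_*c\cup\st_*(\ev^*\gamma\cap\alpha)
\end{equation}
in $H^\bullet(M)$. The same formula holds in $A^*(M)$ for $c\in A^*(S)$ and
$\gamma\in A^*(V^n)$.
\end{thm}

\begin{proof}
Put $e=(\st,\ev)$, $\tilde e=(\stt,\evt)$, and $P=p\times 1$, and consider
the diagram
\[
\begin{CD}
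S_V @>{\phi}>> S\times_M M_V @>{1\times\ev}>> S\times V^n\\
@. @V{\pr}VV @VV{P}V\\
{} @. M_V @>{e}>> M\times V^n .
\end{CD}
\]
The square is cartesian, the top row composes to $\tilde e$, and
$\pr\circ\phi=\pt$. Let $T\subset M_V$ be an integral closed substack, with
family of source curves $X/T$. Then $\pt^{-1}(T)=R(X/T)$ and
$\pr^{-1}(T)=R(\Xb/T)$, so Lemma~\ref{lm:degree} says that
$\phi_*\pt^*[T]=\pr^*[T]$. By linearity and flat base change,
\[
\tilde e_*\pt^*\alpha=P^*e_*\alpha .
\]
This is an identity on the smooth proper stack $S\times V^n$. Let
$\pi:M\times V^n\to M$ be the projection, so that
$Q=\pi\circ P\circ\tilde e$. In either theory, the projection formula turns
the left side of~\eqref{eq:product} into
\[
\pi_*P_*\bigl((c\times\gamma)\cup P^*e_*\alpha\bigr)
=\pi_*\bigl((p_*c\times\gamma)\cup e_*\alpha\bigr)
=p_*c\cup\st_*(\ev^*\gamma\cap\alpha).\qedhere
\]
\end{proof}

\section{Spin Gromov-Witten Classes as a Tensor Product}

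\subsection{The two factors}

Let $\cR$ be the ring of formal series in the symbols $q^\beta$, where
$\beta$ runs over effective curve classes of $V$. The Gromov-Witten classes
\[
\Lambda^{(V)}_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_\beta q^\beta\,
\st_*\bigl(\ev^*(\gamma_1\times\dots\times\gamma_n)\cap[M_V]^{\virt}\bigr)
\]
form a CohFT over $\cR$ on $H^\bullet(V)$, with the Poincar\'e pairing and
with flat identity~$1$ \cite{KM,B1}.

Let $\ch^{(r)}$ be the even vector space with basis $e_0,\dots,e_{r-2}$ and
pairing $(e_a,e_b)=\delta_{a+b,r-2}$. Let
$c^{1/r}_{g,n}(\bm)\in H^\bullet(S)$ be any spin virtual class, that is, a
system of classes satisfying the axioms of \cite[\S4.1]{JKV1}. By
\cite[Theorem 3.8]{JKV1}, the classes
\[
\Lambda^{(r)}_{g,n}(e_{m_1},\dots,e_{m_n})=r^{1-g}\,p_*c^{1/r}_{g,n}(\bm)
\]
form a CohFT on $\ch^{(r)}$ with flat identity $e_0$.

The \emph{tensor product} of two CohFTs is obtained by tensoring the state
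spaces and pairings and taking the cup product of the classes. The axioms
of a CohFT prescribe pullbacks along permutation, gluing, and forgetful
morphisms, and pullback is multiplicative. So the tensor product is again a
CohFT, and the tensor product of flat identities is a flat identity.

\subsection{The tensor product theorem}

\begin{df}[\cite{JKV}]\label{df:classes}
Put $[S_V]^{\virt}=\pt^*[M_V]^{\virt}$ and
$\tilde c^{1/r}=\stt^*c^{1/r}_{g,n}(\bm)$. The \emph{spin Gromov-Witten
classes} of $V$ are
\begin{multline*}
\Lambda^{(V,r)}_{g,n}(\gamma_1\otimes e_{m_1},\dots,\gamma_n\otimes e_{m_n})\\
=r^{1-g}\sum_\beta q^\beta\,
Q_*\Bigl(\bigl(\tilde c^{1/r}\cup
\evt^*(\gamma_1\times\dots\times\gamma_n)\bigr)\cap[S_V]^{\virt}\Bigr).
\end{multline*}
\end{df}

The factor $r^{1-g}$ appears in the correlation functions of~\cite{JKV} but
is not printed in their Definition~5.7. The case where $V$ is a point shows
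that it is needed.

\begin{thm}\label{thm:main}
For every smooth projective variety $V$, every $r\ge2$, and every spin
virtual class, the classes $\Lambda^{(V,r)}_{g,n}$ form a CohFT over $\cR$
on $H^\bullet(V)\otimes\ch^{(r)}$ with flat identity $1\otimes e_0$. This
CohFT is the tensor product of $\Lambda^{(V)}$ and $\Lambda^{(r)}$.
\end{thm}

\begin{proof}
In Theorem~\ref{thm:product}, take $\alpha=[M_V]^{\virt}$,
$c=r^{1-g}c^{1/r}_{g,n}(\bm)$, and
$\gamma=\gamma_1\times\dots\times\gamma_n$. Multiply by $q^\beta$ and sum
over $\beta$. Since $c$ has even degree, we obtain
\[
\Lambda^{(V,r)}_{g,n}(\gamma_1\otimes e_{m_1},\dots,\gamma_n\otimes e_{m_n})
=\Lambda^{(V)}_{g,n}(\gamma_1,\dots,\gamma_n)\cup
\Lambda^{(r)}_{g,n}(e_{m_1},\dots,e_{m_n}).\qedhere
\]
\end{proof}

\begin{rem}
The cotangent line classes $\psi_i$ on $S_V$ are pulled back from $M_V$.
Taking $\alpha=\prod\psi_i^{a_i}\cap[M_V]^{\virt}$ therefore gives the same
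factorization for gravitational descendants, whenever $2g-2+n>0$.
\end{rem}

\section{Direct Images and an Example}

\subsection{Stabilization as a direct image}

In~\cite{JKV} a spin structure is stabilized by pushing its sheaves forward
along $\rho$. By the uniqueness in Theorem~\ref{thm:stab}, this must agree
with $\stt$ as soon as it defines a morphism. We verify the agreement
directly, so that it does not depend on the results of~\cite{JKV}.

Two more facts are needed. The first is part of the definition of a net. On
a geometric fiber, $c_{d,1}:\ce_d^{\otimes d}\to\omega$ is an isomorphism
away from the special points, and it vanishes to order at most $d-1$ along
each branch at a special point. The second is \cite[Corollary 1.5]{Kn}. Let
$\rho$ be a proper $B$-morphism with fibers of dimension at most one, and
let $\mathcal F$ be a $B$-flat coherent sheaf whose restriction to each
fiber of $\rho$ has $H^1=0$. Then $\rho_*\mathcal F$ is $B$-flat and
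commutes with base change on $B$.

\begin{prop}\label{prop:direct}
For every family $X/T$, the morphism $\phi$ sends $(\{\ce_d\},\{c_{d,d'}\})$
to $(\{\rho_*\ce_d\},\{\rho_*c_{d,d'}\})$.
\end{prop}

\begin{proof}
Every family is locally pulled back from a smooth chart of $\fS$. So it
suffices to show, in the situation of Lemma~\ref{lm:extend}, that
$\rho_*\ce_d$ commutes with base change and that the identity over
$B^\circ$ extends to an isomorphism $\rho_*\ce_d\cong\ceb_d$. Such an
extension is unique and respects the maps $c_{d,d'}$, because $\ceb_d$ is
$B$-flat. Working \'etale locally on $B$, add marked points of type $0$
until $X$ is stable. Then remove them one at a time, stabilizing at each
step. Lemma~\ref{lm:extend} applies to every step, so we may assume that
$\rho$ contracts at most one component $E\cong\cpone$ in each fiber $X_b$.

Let $L$ be $\ce_d|_E$ modulo torsion. Since $E$ has at most two special
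points and $\deg\omega_{X_b}|_E\ge-1$, we have
\[
d\deg L\ge-1-2(d-1)>-2d .
\]
Thus $\deg L\ge-1$ and $H^1(E,\ce_d|_E)=0$. Hence $\rho_*\ce_d$ is $B$-flat
and commutes with base change. Its fibers are torsion-free. Indeed, a
torsion section would be a section of $\ce_d|_{X_b}$ supported on $E$. The
image of its $d$-th power under $c_{d,1}$ is a regular differential on
$\cpone$ and so vanishes. Therefore the section itself vanishes.

Both $\rho_*\ce_d$ and $\ceb_d$ are thus flat over a smooth base, with
torsion-free fibers of rank one. They are Cohen-Macaulay with support
$\Xb$, and so they are determined by their restrictions to the complement
of a closed set of codimension two. By the construction in
Lemma~\ref{lm:extend}, they agree on such a complement.
\end{proof}

\begin{rem}
This also gives the stabilization attached to any morphism $V\to V'$
\cite[Theorem 2.16]{JKV}. \'Etale locally on the base, a partial
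stabilization of $X$ is the full stabilization with respect to some extra
marked points of type $0$. By Proposition~\ref{prop:direct}, the direct
image of a spin structure is then a spin structure, and it commutes with
base change.
\end{rem}

\subsection{An example: four-pointed maps of degree one to $\cpone$}

Take $r=2$, $g=0$, $n=4$, $\bm=\mathbf 0$, $V=\cpone$, and $\beta=1$. Let
$X$ be a chain $C_1\cup E\cup C_2$, where $E$ maps isomorphically to $V$
and each $C_i$ carries two marked points. Let $s_1$ and $s_2$ be smoothing
parameters for the nodes of $X$, so that $s=s_1s_2$ is one for the node of
$\Xb$.

Each of $X$ and $\Xb$ has a single spin structure, which is not locally
free at any node. Its automorphism group has one factor $\mu_2$ for each
component, and its universal deformation is obtained by taking square roots
of the smoothing parameters~\cite{J}. Thus
\[
R(X)=\Bigl[\spec\frac{\nc[t_1,t_2]}{(t_1^2,t_2^2)}\Big/\mu_2^3\Bigr],
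\qquad
R(\Xb)=\Bigl[\spec\frac{\nc[t]}{(t^2)}\Big/\mu_2^2\Bigr].
\]
These stacks are not isomorphic, but their degrees $4/8$ and $2/4$ are
equal, as Lemma~\ref{lm:degree} requires.

Here $M_V$ is smooth over $\fM$, so $S_V$ is smooth. On the other hand,
$S\times_MM_V$ has the singular local equation $t^2=s_1s_2$. Therefore
$\phi$ is not flat. Its flatness is asserted in
\cite[Proposition 2.18]{JKV} and is used there in the proof of the product
formula. Lemma~\ref{lm:degree} replaces that step.

\end{document}
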